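# A direct proof of the duality between gallant knights and boorish louts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levine, Sheffield and Stange proved that altruistic players who take turns selecting items divide them exactly as greedy players would in the reverse order. They also solved the game with any mixture of altruistic and greedy turns. We prove the full theorem by a short induction on the opening move. The key point is that a greedy player does at least as well choosing from a larger set.

## 1. The theorem

A table holds a set $S$ of $n$ morsels, and each of $k$ players has a strict ranking $<_j$ of them. Players $P_1,\dots,P_m$, where $m\le n$ and repetitions are allowed, take one morsel each, in that order. A *play* is the sequence of morsels taken. Its *division* $D=(D_1,\dots,D_k)$ lists the set of morsels, or *plate*, that each player receives.

For plates of equal size, write $A\le_j B$ if there is a bijection $f:A\to B$ with $a\le_j f(a)$ for all $a\in A$. Write $A<_jB$ if also $A\ne B$.

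Preferences are partial or total orders on plays. Player $i$ is a *gallant knight* if he strictly prefers a play with division $D$ to a play with division $E$ whenever

- **(K1)** $E_j\le_j D_j$ for all $j\ne i$, strictly for some $j\ne i$; or
- **(K2)** $E_j=D_j$ for all $j\ne i$, and $E_i<_i D_i$.

His preferences are otherwise arbitrary. In particular, they may depend on the order in which the morsels are eaten.

Each turn is labelled in advance as a *lout turn* or a *knight turn*, and one player may have turns of both kinds. On a lout turn the player picks *greedily*: he takes his favourite remaining morsel. This covers both a knight who is required to do so and a *boorish lout*, whose preferences always make him do so. On a knight turn the player is a gallant knight and chooses freely.

A (subgame perfect) *equilibrium* prescribes a move at every position of the game tree, so that no other available move, followed by the prescribed continuation, gives a play that the mover strictly prefers. Equilibria exist by backward induction. An *optimal play* is the play produced by an equilibrium.

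The *rearranged order* lists the lout turns in their original order, followed by the knight turns in reverse order.

**Theorem** (Levine, Sheffield and Stange [1, Theorems 1 and 4]). *Every optimal play gives the same division as greedy picking in the rearranged order. In particular, gallant knights playing in the order $P_1,\dots,P_m$ divide the food as boorish louts do in the order $P_m,\dots,P_1$.*

## 2. The proof

We induct on $m$, the case $m=0$ being trivial. Fix an equilibrium. Let $i=P_1$, and let $Q$ be the rearranged order of turns $2,\dots,m$. Any opening move $x$ leaves an equilibrium of a shorter game of the same kind, since adding $x$ to $i$'s plate in two divisions preserves (K1) and (K2). By induction, $x$ leads to the division

$$D^x:\quad i\text{ takes }x,\text{ and then }Q\text{ picks greedily.}$$

If the first turn is a lout turn, then $x$ is $i$'s favourite and we are done. If it is a knight turn, the claimed division is

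$$D:\quad Q\text{ picks greedily, and then }i\text{ takes his favourite remaining morsel, }z.$$

Since $Q$ passes over $z$, removing $z$ first changes none of its picks, so $D^z=D$. It therefore suffices to show that $i$ strictly prefers $D$ to every $D^x\ne D$.

Before each pick of $Q$, *the table in the run $D^x$ is a subset of the table in the run $D$.* This is true at the start. It stays true because the morsel picked from the larger table, if it is on the smaller table at all, is picked there too. Hence each pick of $Q$ is at least as good for its picker in $D$ as in $D^x$, and

$$D^x_j\le_j D_j\qquad\text{for all }j\ne i.\tag{$*$}$$

If one of these inequalities is strict, (K1) applies. Otherwise the other players leave $i$ the same set of morsels in both runs. In $D$ he gets the best $|D_i|$ morsels of that set, since he picked each of them in preference to all the uneaten ones. So $D^x_i<_iD_i$, and (K2) applies. ∎

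## 3. Earlier work and what is new

**The previous proof.** The only earlier proof of the theorem that I know is the original one in [1], whose arXiv numbering I use. It transforms the game in four steps.

1. It replaces each knight's preferences by the bare order (K1)–(K2), using Proposition 2. This is needed so that different plays with the same division can be identified.
2. It observes that edges of the game tree that no equilibrium uses can be deleted without changing the set of optimal plays (Proposition 3).
3. It shows that exchanging the last knight turn with the following lout turn preserves the set of equilibrium divisions (Lemma 5). To do so it merges the two turns, matches the options in the two game trees, separates cases according to whether one player owns both turns, and applies steps 1 and 2.
4. It repeats this exchange until that knight turn is last, converts it into a lout turn, and starts again with the next knight turn.

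The proof in Section 2 needs none of these steps. It keeps the given preferences, game tree and equilibrium throughout, so no equilibrium has to be transferred to a modified game. One comparison of two greedy runs replaces the exchange lemma and the nested iteration, which makes $\binom m2$ exchanges when all turns are knight turns. The proof invokes no auxiliary result and is less than half as long as the material it replaces.

It also shows directly why the order is reversed. The first knight can do no better than to take what the others would have left him, so in effect he picks last.

**Related results and credit.** The case of two alternating players who eat all the food goes back, in an equivalent form, to Kohler and Chandrasekaran [2]. Kalinowski, Narodytska, Walsh and Xia [3] treat two players with an arbitrary turn order.

Levine and Stange [4] verify the Kohler–Chandrasekaran equilibrium by induction on the opening move and a monotonicity statement, their Crossout Board Lemma, which they prove by a minimal counterexample. Our argument follows that outline, with a two-sentence nesting argument in place of the lemma. Monotonicity of greedy picking for any number of players is also known. Chakraborty, Schmidt-Kraepelin and Suksompong [5] prove it by comparing the sets of available items, as we do.

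Induction on the opening move also appears in the proof of Moulin's reversal theorem for voting by elimination [6], as presented in [7]. In that game only the surviving candidate matters. The observation used for (K2) is an easy instance of the Pareto efficiency of greedy picking [8].

**What is new.** The contribution is the proof in Section 2. It shows that these elementary ideas suffice for the whole theorem of [1]: any number of players, any turn order, uneaten food, mixed turns, arbitrary extensions of the knight order, and every equilibrium.

## 4. The further conclusions of [1]

Nothing in this section is needed for the theorem. We check that the new proof also yields the supplementary conclusions of [1].

**An explicit optimal play.** Suppose the knights have only the preferences required by (K1) and (K2). At every knight position, prescribe the morsel $z$ that Section 2 defines for the subgame starting there.

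This is an equilibrium, by induction on $m$. Indeed, the continuations are equilibria, so a knight's options lead to the divisions $D^x$, and he strictly prefers none of these to $D^z=D$. Since removing $z$ changes none of the picks of $Q$, the same induction shows that each turn receives exactly the morsel it receives under greedy picking in the rearranged order.

**Identical morsels** [1, Remark 6]. The proof applies with tables and plates read as multisets. A copy of $z$ survives all the picks of $Q$, so removing that copy changes none of them. The tables remain nested, because the smaller table either has no copy of the morsel picked from the larger one, or loses a copy at the same step. Finally, each morsel of $D_i$ is at least as good for $i$ as each uneaten morsel, which is all that the (K2) step needs.

**Group decisions** [1, Theorem 7]. Let $m=n$. Suppose that on turn $t$ player $P_t$ speaks, while all the others jointly choose a morsel and share it. Assume that a group strictly prefers one play to another whenever it gives every member a plate at least as good, and some member a better one.

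**Corollary.** *All optimal plays of the group game give the same division. At every position of every equilibrium, the prescribed move gives each member of the choosing group a plate at least as good as any other move would.*

*Proof.* Let $D_j$ be the set of morsels chosen while $j$ speaks, so that $j$'s plate is $S\setminus D_j$. For sets of equal size, matching elements in rank order shows that $A\le_jB$ exactly when, for every $r$, the set $B$ contains at least as many of $j$'s top $r$ morsels as $A$ does. So taking complements reverses $\le_j$. Reversing $j$'s ranking also reverses $\le_j$.

The assumption on a group is therefore (K1) for the speaker, applied to the sets $D_j$ with all rankings reversed. Condition (K2) is vacuous when $m=n$. The theorem now gives the first assertion. The second is $(*)$, applied in the subgame at the given position. ∎

For $k=2$ each group is a single player who chooses for his own benefit, and we recover the solution of the two-player game in [2, 3].
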